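\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\def\R{\mathbb{R}}
\def\Rn{\mathbb{R}^n}
\def\sphere{S^{n-1}}
\def\cA{\mathcal{A}}
\def\cJ{\mathcal{J}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}^{n-1}}
\def\inte{\mathrm{int}\,}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{On the Aleksandrov problem in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a convex body in the sphere $S^n$ with a fixed interior point $e$. The Gauss curvature of $\partial M$, read along the geodesic rays from $e$, is a Borel measure $\cJ(M,\cdot)$ on $\sphere$. We show that this measure is the first variation of a weighted Euclidean volume of the polar body of $M$.

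We use this to study the Aleksandrov problem in the sphere: {\it which Borel measures $\mu$ on $\sphere$ are of the form}
$$\mu=\cJ(M,\cdot)?$$
A solution exists if the total mass $|\mu|$ is less than the area of $\sphere$, $\mu$ is not concentrated on a closed hemisphere, and Aleksandrov's inequality holds for convex sets of area at most $|\mu|/2$. The bound $|\mu|/2$ is sharp. For even measures, and for measures invariant under any orthogonal group without nonzero fixed vectors, the first two conditions are necessary and sufficient. For discrete measures that violate Aleksandrov's inequality, we give a topological criterion for existence.
\end{abstract}

\section{Introduction}

Let $n\ge2$, let $\sigma$ be the spherical Lebesgue measure on $\sphere$, and put $\omega_n=\sigma(\sphere)$. The Aleksandrov problem asks which Borel measures $\mu$ on $\sphere$ arise by projecting the Gauss curvature of a convex body radially from an interior point. For bodies in $\Rn$, Aleksandrov \cite{Al} proved that this happens exactly when the total mass $|\mu|$ equals $\omega_n$ and
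\begin{equation}\label{alek}
\mu(\sphere\setminus\Omega^\circ)>\sigma(\Omega)
\end{equation}
for every nonempty closed convex set $\Omega\subsetneq\sphere$. Here
$$\Omega^\circ=\{u\in\sphere:\langle u,v\rangle\le0\ \text{for all}\ v\in\Omega\}.$$
Proofs by optimal transport were found by Oliker \cite{Ol07} and Bertrand \cite{Be}, and regularity was studied by Guan and Li \cite{GL}. The dual Minkowski problem \cite{HLYZ}, the $L_p$ Aleksandrov problem \cite{HLYZ18} and the Gauss image problem \cite{BLYZZ} all grew out of this theorem.

The question makes sense in each of the three space forms. In hyperbolic space it was answered by Bertrand and Castillon \cite{BC}. Their conditions are $|\mu|>\omega_n$, inequality (\ref{alek}), and the absence of atoms of mass at least $\omega_n/2$. For curvature measures of other orders in that space, see Yang \cite{Ya}.

Less is known in the sphere. Smooth hypersurfaces of prescribed Gauss curvature in space forms were studied by Oliker \cite{Ol83}. Guang, Li and Wang \cite{GLW} treated a different problem, in which the curvature is prescribed by a function on the ambient sphere. We know of no earlier existence theorem for general measures in the spherical Aleksandrov problem, even under central symmetry.

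Our approach comes from the paper of Xing and Ye \cite{XY} on the general dual Orlicz-Minkowski problem. They differentiate the integral of an arbitrary continuous density over the complement of a Wulff shape, and then apply the method of Lagrange multipliers. Related weighted volumes appear in \cite{GHWXY,KL,Li}. To bring in this idea, we represent the polar body of $M\subset S^n$ by a convex body $K\subset\Rn$ and choose the density
$$\phi(x)=(1+|x|^2)^{-n/2}.$$
Theorem \ref{var} shows that the curvature measure $\cJ(M,\cdot)$ is the derivative of $\int_K\phi$ with respect to $\arsinh h_K$, where $h_K$ is the support function.

Fixing the weighted volume, as in \cite{XY}, would at best give $\mu=\tau\cJ(M,\cdot)$ for an unknown $\tau$, and there is no homogeneity with which to remove $\tau$. We fix the total curvature instead. This is a natural constraint in the sense of Nehari \cite{Ne}, so no multiplier appears. It also restricts the cones along which a minimizing sequence can escape to infinity, and this leads to the third of the following conditions.
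\begin{itemize}
\item[A1)] $0<|\mu|<\omega_n$.
\item[A2)] $\mu$ is not concentrated on any closed hemisphere.
\item[A3)] Inequality (\ref{alek}) holds for every closed convex $\Omega\subset\sphere$ with $0<\sigma(\Omega)\le|\mu|/2$.
\end{itemize}
When $|\mu|=\omega_n$, conditions A2) and A3) together are exactly Aleksandrov's Euclidean condition. Our main result is the following.

\vskip2mm\noindent{\bf Theorem \ref{main}.} {\em If $\mu$ satisfies A1)--A3), then $\mu=\cJ(M,\cdot)$ for some convex body $M\subset S^n$ with $e$ in its interior. If $\mu$ is invariant under a closed subgroup $G$ of $O(n)$, then it suffices to require A3) for $G$-invariant $\Omega$, and $M$ can be taken $G$-invariant.}
\vskip2mm

Conditions A1) and A2) are necessary. In A3), the sets with $\sigma(\Omega)=|\mu|/2$ cannot be left out, whatever the total mass (Proposition \ref{sharp}). Smooth positive data give smooth solutions (Corollary \ref{smooth}). The symmetric problem is solved completely.

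\vskip2mm\noindent{\bf Theorem \ref{sym}.} {\em Let $\mu$ be even or, more generally, invariant under a closed subgroup of $O(n)$ with no nonzero fixed vector. Then $\mu$ is the Gauss curvature measure of a convex body in $S^n$ if and only if A1) and A2) hold.}
\vskip2mm

Without symmetry, A3) is not necessary. Theorem \ref{disc} produces polytopes with vertices on given rays and given exterior angles when the sets that violate the inequality form a non-contractible complex. We do not obtain a necessary and sufficient condition for arbitrary non-symmetric measures, and we do not study uniqueness. Groups without fixed vectors were used for dual Minkowski problems in \cite{BKMZ,Sh1}. Topological existence arguments for other Minkowski and transport problems appear in \cite{CFT,Mo,Sh2}.

\section{The polar body and its weighted volume}

The origin of $\Rn$ is $o$, and $\bar x=x/|x|$ for $x\ne o$. A convex body in $\Rn$ is a compact convex set with nonempty interior; it need not contain $o$. For such a body $K$, the outer unit normal $\nu_K(x)$ is unique for $\cH$-almost every $x\in\partial K$, and $S_K$ denotes the surface area measure. A closed convex subset of a sphere is its intersection with a closed convex cone. We refer to \cite{Sch} for basic facts.

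Regard $S^n$ as the unit sphere of $\Rn\times\R$, and let $e=(o,1)$. The group $O(n)$ acts on the first factor. Denote by $\mathcal S_e$ the class of closed convex sets $M\subset S^n$ that contain $e$ in their interior and contain no antipodal pair. These are our spherical convex bodies. For $u\in\sphere$, the ray from $e$ in direction $u$ leaves $M$ at the point
$$z_M(u)=\big(u\sin r_M(u),\ \cos r_M(u)\big),\qquad 0<r_M(u)<\pi.$$
The polar body of $M$ is $M^\circ=\{w\in S^n:\langle w,z\rangle\le0\ \text{for all}\ z\in M\}$.

\begin{lemma}\label{dict}
The formula $M_K=\{(y,t)\in S^n:t\ge h_K(y)\}$ defines a bijection $K\mapsto M_K$ from the convex bodies in $\Rn$ onto $\mathcal S_e$. Moreover, $\cot r_{M_K}=h_K$ and $M_K^\circ=\pi(K)$, where $\pi(x)=(x,-1)/\sqrt{1+|x|^2}$.
\end{lemma}

\begin{proof}
A closed convex cone that has $e$ in its interior and does not contain $-e$ is the epigraph of a finite sublinear function. That function is $h_K$ for a unique compact convex set $K$. The cone contains no line exactly when $h_K(y)+h_K(-y)>0$ for all $y\ne o$, that is, when $K$ has interior points. The polar cone of the epigraph is generated by $K\times\{-1\}$. Finally, $(u\sin r,\cos r)\in M_K$ if and only if $\cot r\ge h_K(u)$.
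\end{proof}

In particular, $M_K$ lies in the open hemisphere centered at $e$ if and only if $o\in\inte K$.

\begin{definition}
For a compact convex set $K\subset\Rn$, possibly empty, put
$$V_\phi(K)=\int_K\phi(x)\,dx,\qquad \phi(x)=(1+|x|^2)^{-n/2}.$$
\end{definition}

Let $U\subseteq\sphere$ be closed and not contained in a closed hemisphere. For $f\in C(U)$ define the compact, possibly empty, Wulff shape
$$K_f=\{x\in\Rn:\langle x,u\rangle\le\sinh f(u)\ \text{for all}\ u\in U\}.$$

\begin{lemma}\label{shift}
For each $f\in C(U)$ there is $s_0\in\R$ such that $K_{f+s}$ is empty for $s<s_0$, while $K_{f+s_0}$ is nonempty and has no interior points. On $[s_0,\infty)$ the sets $K_{f+s}$ depend continuously on $s$ and exhaust $\Rn$, and $K_{f+s}\subset\inte K_{f+s'}$ for $s<s'$.
\end{lemma}

\begin{proof}
A point is interior to $K_f$ exactly when it satisfies all the defining inequalities strictly. Hence
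$$K_{f+s}=\bigcap_{s'>s}K_{f+s'},\qquad \inte K_{f+s}=\bigcup_{s'<s}K_{f+s'}.$$
Also, $K_{f+s}$ is empty when $f+s<0$, and it contains any given ball when $s$ is large. All assertions follow from these facts and compactness.
\end{proof}

\section{The Gauss curvature measure}

\begin{definition}
For $M\in\mathcal S_e$ and a Borel set $\eta\subseteq\sphere$, let
$$\cJ(M,\eta)=\cH\big(\{w\in M^\circ:\langle w,z_M(u)\rangle=0\ \text{for some}\ u\in\eta\}\big).$$
\end{definition}

Thus $\cJ(M,\eta)$ is the area of the set of outer normals of $M$ along $z_M(\eta)$. If $\partial M$ is smooth, it is the integral over $z_M(\eta)$ of the product of the principal curvatures. If $M$ is a polytope, it is the sum of the exterior angles at the vertices in $z_M(\eta)$.

\begin{lemma}\label{formula}
For every convex body $K\subset\Rn$, the measure $\cJ(M_K,\cdot)$ equals
\begin{equation}\label{A}
\cA(K,\eta):=\int_{\nu_K^{-1}(\eta)}\sqrt{1+\langle x,\nu_K(x)\rangle^2}\ \phi(x)\,d\cH(x).
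\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{dict}, the set in the definition of $\cJ(M_K,\eta)$ is the image under $\pi$ of the set of points of $\partial K$ having an outer normal in $\eta$. If $K$ has a unique normal at $x$, then the tangent plane of $\partial K\times\{-1\}$ at $(x,-1)$ has distance $d=\sqrt{1+\langle x,\nu_K(x)\rangle^2}$ from the origin of $\R^{n+1}$. The Jacobian of the radial projection there is $d/|(x,-1)|^n$. Now apply the area formula.
\end{proof}

We need the spherical Crofton formula \cite{Sa} in these coordinates, and we include a proof. Write an oriented line as $a+\R p$ with $p\in\sphere$ and $a\in p^\perp$. Let $\kappa_{n-1}$ be the volume of the unit ball of $\R^{n-1}$, and equip the oriented lines with the measure
$$d\lambda=\frac1{\kappa_{n-1}}(1+|a|^2)^{-(n+1)/2}\,da\,d\sigma(p).$$
Since $\int_{\R^{n-1}}(1+|a|^2)^{-(n+1)/2}da=\kappa_{n-1}$, the lines with direction in a Borel set $Z$ have measure $\sigma(Z)$. For every compact convex set $K$, define
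$$\cA(K)=\lambda\big(\{\text{oriented lines that meet}\ K\}\big).$$

\begin{lemma}\label{crofton}
The following statements hold.
\begin{itemize}
\item[a)] If $K$ is a convex body, then $\cA(K,\eta)$ is the measure of the oriented lines that leave $K$ at a point of $\nu_K^{-1}(\eta)$. In particular, $\cA(K,\sphere)=\cA(K)$.
\item[b)] If $K$ lies in a hyperplane at distance $b$ from $o$, then $\cA(K)=2\sqrt{1+b^2}\int_K\phi\,d\cH$.
\item[c)] On nonempty compact convex sets, $\cA$ is increasing, continuous, and less than $\omega_n$. If $K\subset\inte L$, then $\cA(K)<\cA(L)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B_x$ be the positive definite square root of $(1+|x|^2)I-x\otimes x$. Then
$$\det B_x=(1+|x|^2)^{(n-1)/2},\qquad B_x^{-2}=\frac{I+x\otimes x}{1+|x|^2}.$$
The line through $x$ with direction $p$ has $1+|a|^2=|B_xp|^2$. The substitution $p\mapsto B_xp/|B_xp|$ has Jacobian $\det B_x/|B_xp|^n$. For a unit vector $\nu$ it gives
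$$\frac1{\kappa_{n-1}}\int_{\sphere}\frac{\langle p,\nu\rangle_+}{|B_xp|^{n+1}}\,d\sigma(p)=\frac{|B_x^{-1}\nu|}{\det B_x}=\sqrt{1+\langle x,\nu\rangle^2}\ \phi(x).$$
Statements a) and b) follow from this identity, the area formula for the projection onto $p^\perp$, and Fubini's theorem. In b), both sides of the hyperplane contribute.

If $K_j\to K$, then for each $p$ the indicator functions of the projections $K_j|p^\perp$ converge to that of $K|p^\perp$ off its boundary, which is a null set. Dominated convergence gives the continuity in c). The other claims hold because $\lambda$ is positive on nonempty open sets.
\end{proof}

\begin{proposition}\label{nec}
If $\mu=\cJ(M,\cdot)$ with $M\in\mathcal S_e$, then $\mu$ satisfies A1) and A2), and every atom of $\mu$ has mass less than $|\mu|/2$.
\end{proposition}

\begin{proof}
Write $M=M_K$. Lemma \ref{crofton} gives A1). By (\ref{A}), $\mu$ and $S_K$ are bounded by constant multiples of each other, which gives A2). If $F$ is the face of $K$ with outer normal $u$, then $2\mu(\{u\})=\cA(F)$. Since $K$ has interior points, a nonempty open set of lines, nearly orthogonal to $u$, meets $K$ and misses $F$. Hence $\cA(F)<\cA(K)=|\mu|$.
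\end{proof}

The next lemma is the source of the bound in A3).

\begin{lemma}\label{infty}
Let $K_j$ be compact convex sets with $\cA(K_j)=m<\omega_n$. Let $E_j\subseteq K_j$ be nonempty compact sets whose distances from $o$ tend to infinity, and suppose that $\{\bar x:x\in E_j\}$ converges to $Z$ in the Hausdorff metric. Let $\Omega$ be the smallest closed convex subset of $\sphere$ containing $Z$. Then $\sigma(\Omega)\le m/2$, with equality if $E_j=K_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $p$ be interior to $\Omega$ in $\sphere$, and let $a\in p^\perp$. Suppose that $a+\R p$ misses $K_j$ for infinitely many $j$. For these $j$ there are unit vectors $w_j\perp p$ with $\langle x-a,w_j\rangle\le0$ on $K_j$. Divide by $|x|$ for $x\in E_j$ and pass to a subsequence. We get a unit vector $w\perp p$ in $Z^\circ=\Omega^\circ$, which is impossible because $p$ is interior to $\Omega$. So the line meets $K_j$ for all large $j$, and Fatou's lemma yields
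$$m\ge\sigma\big(\inte\Omega\cup(-\inte\Omega)\big).$$
As $m<\omega_n$, we have $\Omega\ne\sphere$. Hence $\Omega$ lies in a closed hemisphere, and the right side equals $2\sigma(\Omega)$.

Now let $E_j=K_j$. If a fixed line $a+\R p$ meets infinitely many $K_j$, then the intersection points go to infinity, so $p\in Z$ or $-p\in Z$. The reverse Fatou lemma gives $m\le\sigma(Z\cup(-Z))\le2\sigma(\Omega)$.
\end{proof}

\section{A variational interpretation for the Gauss curvature measure}

We use the following result of Xing and Ye \cite[Theorem 4.1 and Lemma 3.1]{XY}. Let $\psi:\Rn\setminus\{o\}\to(0,\infty)$ be continuous, and suppose that $\int_b^\infty\psi(ru)r^{n-1}dr$ is finite and continuous in $u\in\sphere$ for each $b>0$. Let $U$ be as in Section 2. Let $h_t\in C(U)$ be positive, with $\log h_t=\log h_0+tq+o(t)$ uniformly on $U$ for some $q\in C(U)$. Put $[h_t]=\{x:\langle x,u\rangle\le h_t(u)\ \text{for all}\ u\in U\}$. Then, with $\nu=\nu_{[h_0]}(x)$,
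\begin{equation}\label{XY}
\frac d{dt}\bigg|_{t=0}\int_{\Rn\setminus[h_t]}\psi(x)\,dx=-\int_{\partial[h_0]}q(\nu)\langle x,\nu\rangle\psi(x)\,d\cH(x).
\end{equation}

\begin{theorem}\label{var}
Let $f,g\in C(U)$, and suppose that $K_f$ has interior points. Then
$$\frac d{dt}\bigg|_{t=0}V_\phi(K_{f+tg})=\int_Ug(u)\,d\cA(K_f,u).$$
\end{theorem}

\begin{proof}
Fix $x_0\in\inte K_f$. Choose $R$ so large that $|x-x_0|\le R$ for all $x\in K_{f+tg}$ and $|t|\le1$. Put
$$\psi(x)=\phi(x+x_0)\min\{1,R/|x|\},\qquad h_t(u)=\sinh\big(f(u)+tg(u)\big)-\langle x_0,u\rangle.$$
The function $\psi$ is bounded and is $O(|x|^{-n-1})$ at infinity, so it is integrable and admissible in (\ref{XY}). For small $t$ we have $h_t>0$, $[h_t]=K_{f+tg}-x_0$, and
$$\int_{\Rn\setminus[h_t]}\psi=\int_{\Rn}\psi-V_\phi(K_{f+tg}).$$
The expansion of $\log h_t$ holds with $q=g\cosh f/h_0$.

At each $x\in\partial K_f$ one of the defining inequalities is an equality. So if the normal $\nu$ at $x$ is unique, then $\nu\in U$ and $\langle x,\nu\rangle=\sinh f(\nu)$. Consequently
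$$q(\nu)\langle x-x_0,\nu\rangle=g(\nu)\sqrt{1+\langle x,\nu\rangle^2},$$
and the theorem follows from (\ref{XY}) and (\ref{A}).
\end{proof}

\section{A solution of the Aleksandrov problem in the sphere}

\noindent{\bf The Aleksandrov problem in the sphere:} {\em For which finite Borel measures $\mu$ on $\sphere$ is there $M\in\mathcal S_e$ with $\mu=\cJ(M,\cdot)$?}
\vskip2mm

In the following theorem the group may be trivial.

\begin{theorem}\label{main}
Let $G$ be a closed subgroup of $O(n)$, and let $\mu$ be a $G$-invariant Borel measure on $\sphere$ satisfying A1) and A2). Suppose that (\ref{alek}) holds for every $G$-invariant closed convex $\Omega\subset\sphere$ with $0<\sigma(\Omega)\le|\mu|/2$. Then $\mu=\cJ(M,\cdot)$ for some $G$-invariant $M\in\mathcal S_e$.
\end{theorem}

We assume these hypotheses until the theorem is proved, and we write $m=|\mu|$ and $U=\sphere$. Note that (\ref{alek}) also holds for nonempty $\Omega$ with $\sigma(\Omega)=0$. This follows from A2), because $\sphere\setminus\Omega^\circ$ contains an open hemisphere.

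Let $\mathcal N$ be the class of $G$-invariant compact convex sets $K$ with $\cA(K)=m$. It contains a ball, by A1) and Lemma \ref{crofton}. Define
$$\cF(K)=\int_{\sphere}\arsinh h_K\,d\mu-V_\phi(K).$$
This is a spherical analogue of the logarithmic functionals of \cite{Be,Ol07}. We first prove two lemmas.

\begin{lemma}\label{min}
The functional $\cF$ attains its infimum on $\mathcal N$.
\end{lemma}

\begin{proof}
The class $\mathcal N$ is closed and $\cF$ is continuous. By the Blaschke selection theorem, it suffices to show that a minimizing sequence $K_j$ is bounded. Suppose it is not. Put
$$h_j=h_{K_j},\qquad R_j=\max_{K_j}|x|,\qquad \rho_j=\min_{K_j}|x|,\qquad \ell_j=\log R_j,$$
and write $\log_+t=\log\max\{t,1\}$. After passing to a subsequence, $1\le\ell_j\to\infty$ and $(\log_+\rho_j)/\ell_j\to\theta_0\in[0,1]$.

Let $Z_j(r)=\{v\in\sphere:rv\in K_j\}$. In polar coordinates,
$$V_\phi(K_j)\le\omega_n+\int_1^{R_j}\sigma(Z_j(r))\,\frac{dr}r.$$
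Since $\arsinh t\ge\log_+t-\log_+(-t)-1$ and $|h_j|\le R_j$,
$$\int_{\sphere}\arsinh h_j\,d\mu\ge\int_1^{R_j}\big[\mu(\{h_j>r\})-\mu(\{h_j<-r\})\big]\frac{dr}r-m.$$
Replacing $\{h_j>r\}$ by $\{h_j>r/\ell_j\}$ increases the last integral by at most $m\log\ell_j$. The substitution $r=R_j^\theta$ therefore gives
\begin{equation}\label{lower}
\cF(K_j)\ge\ell_j\int_0^1D_j(\theta)\,d\theta-m\log\ell_j-m-\omega_n,
\end{equation}
where, with $r_j=R_j^\theta$,
$$D_j(\theta)=\mu(\{h_j>r_j/\ell_j\})-\mu(\{h_j<-r_j\})-\sigma(Z_j(r_j)).$$

We claim that $\liminf_jD_j(\theta)>0$ for every $\theta\in(0,1)\setminus\{\theta_0\}$. Fix such a $\theta$, and pass to a subsequence along which the lower limit is a limit. Define
$$E_j=K_j\cap r_j\sphere\quad\text{if}\ \theta>\theta_0,\qquad E_j=K_j\quad\text{if}\ \theta<\theta_0.$$
For large $j$, we have $\rho_j<r_j<R_j$ in the first case and $r_j<\rho_j$ in the second. In both cases $E_j$ is nonempty and $G$-invariant, and its points have norm at least $r_j\to\infty$. Along a further subsequence, $\{\bar x:x\in E_j\}$ converges to a set $Z$. The set $\Omega$ of Lemma \ref{infty} is nonempty and $G$-invariant, and $\sigma(\Omega)\le m/2$. So it satisfies (\ref{alek}).

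If $u\notin\Omega^\circ$, then $\langle u,v\rangle>0$ for some $v\in Z$. Hence $\liminf_jh_j(u)/r_j>0$, and Fatou's lemma gives
\begin{equation}\label{fatou}
\liminf_{j\to\infty}\mu(\{h_j>r_j/\ell_j\})\ge\mu(\sphere\setminus\Omega^\circ)>\sigma(\Omega).
\end{equation}

If $\theta>\theta_0$, then $h_j\ge-\rho_j>-r_j$, so the second term of $D_j$ vanishes. Moreover, $Z_j(r_j)\to Z$, so $\limsup_j\sigma(Z_j(r_j))\le\sigma(Z)\le\sigma(\Omega)$. The claim follows from (\ref{fatou}).

If $\theta<\theta_0$, then $Z_j(r_j)$ is empty, and $\sigma(\Omega)=m/2$ by Lemma \ref{infty}. The first two sets in $D_j$ are disjoint, so $D_j(\theta)\ge2\mu(\{h_j>r_j/\ell_j\})-m$. The claim again follows from (\ref{fatou}).

Since $D_j\ge-m-\omega_n$, Fatou's lemma shows that $\liminf_j\int_0^1D_j>0$. Then (\ref{lower}) gives $\cF(K_j)\to\infty$, a contradiction.
\end{proof}

Fix a minimizer $K\in\mathcal N$ and put $f_0=\arsinh h_K$, so that $K_{f_0}=K$. At this stage $K$ may have empty interior.

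\begin{lemma}\label{comp}
Let $g\in C(\sphere)$ be $G$-invariant and let $t>0$. There is $s=s(t)$ with $|s|\le t\|g\|_\infty$ and
\begin{equation}\label{test}
V_\phi(K_{f_0+tg+s})-V_\phi(K)\le\int_{\sphere}(tg+s)\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Put $f=f_0+tg$ and $b=t\|g\|_\infty$, so that $K_{f-b}\subseteq K\subseteq K_{f+b}$. Let $s_0$ be as in Lemma \ref{shift}, and let $s_1=\max\{s_0,-b\}\le b$.

If $\cA(K_{f+s_1})\le m$, then by continuity there is $s\in[s_1,b]$ such that $L=K_{f+s}$ belongs to $\mathcal N$.

Otherwise $\cA(K_{f+s_1})>m\ge\cA(K_{f-b})$, so $s_1=s_0$ and $K_{f+s_1}$ has no interior points. In this case take $s=s_1$, and shrink $K_{f+s}$ towards its centroid until it becomes a set $L\in\mathcal N$.

In both cases $\arsinh h_L\le f+s$ and $V_\phi(L)=V_\phi(K_{f+s})$. Hence $\cF(K)\le\cF(L)$ implies (\ref{test}).
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} Given a $G$-invariant $g\in C(\sphere)$, let $t\to0^+$ along a sequence for which $s(t)/t$ converges to some $\tau$ with $|\tau|\le\|g\|_\infty$. Write $f_t=f_0+tg+s(t)$. By (\ref{test}),
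\begin{equation}\label{upper}
\limsup_{t\to0^+}\frac{V_\phi(K_{f_t})-V_\phi(K)}t\le\int_{\sphere}g\,d\mu+\tau m.
\end{equation}

We first show that $K$ has interior points. Suppose not. Since $\cA(K)>0$, the set $K$ has dimension $n-1$. Let $u_0$ be a unit normal of its affine hull, and put $d=\cosh f_0(u_0)=\cosh f_0(-u_0)$. By Lemma \ref{crofton},
\begin{equation}\label{flat}
2d\int_K\phi\,d\cH=m.
\end{equation}
Take $g(u)=\langle u,u_0\rangle^2$. This function is $G$-invariant, and $\int g\,d\mu<m$ by A2). As $V_\phi(K)=0$, we get a contradiction with (\ref{upper}) once we prove
\begin{equation}\label{thick}
\liminf_{t\to0^+}\frac{V_\phi(K_{f_t})}t\ge(1+\tau)m.
\end{equation}

Inequality (\ref{thick}) is trivial if $\tau=-1$. Otherwise let $0<b<1+\tau$, and let $K'$ be a compact subset of the relative interior of $K$. Uniformly on $\sphere$,
$$\sinh f_t=h_K+t(g+\tau)\cosh f_0+o(t).$$
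On a fixed neighborhood of $\{\pm u_0\}$, this is at least $h_K+bdt$ for small $t$. Off that neighborhood, $h_K(u)-\langle x,u\rangle$ has a positive lower bound independent of $u$ and of $x\in K'$. Therefore, for small $t$,
$$K'+[-bdt,bdt]\,u_0\subseteq K_{f_t}.$$
The lower limit in (\ref{thick}) is thus at least $2bd\int_{K'}\phi\,d\cH$. Let $b$ increase to $1+\tau$, let $K'$ exhaust the relative interior of $K$, and use (\ref{flat}). This proves (\ref{thick}), so $K$ is a convex body.

Now let $g\in C(\sphere)$ be any $G$-invariant function. For each $\varepsilon>0$ we have $f_t\ge f_0+t(g+\tau-\varepsilon)$ for small $t$. By Theorem \ref{var} and $\cA(K,\sphere)=m$, the left side of (\ref{upper}) is at least
$$\int_{\sphere}g\,d\cA(K,\cdot)+(\tau-\varepsilon)m.$$
The terms containing $\tau$ cancel, and we obtain $\int g\,d\cA(K,\cdot)\le\int g\,d\mu$. Replacing $g$ by $-g$ gives equality. Both measures are $G$-invariant, so averaging over $G$ extends the equality to all continuous $g$. By Lemma \ref{formula}, $\mu=\cA(K,\cdot)=\cJ(M_K,\cdot)$. \hfill$\Box$
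\vskip2mm

The range of sets in A3) cannot be reduced.

\begin{proposition}\label{sharp}
For each $m\in(0,\omega_n)$ there is a measure $\mu$ of mass $m$ that is not a Gauss curvature measure, although it satisfies A2) and
$$\mu(\sphere\setminus\Omega^\circ)\ge\sigma(\Omega)$$
for all closed convex $\Omega$ with $0<\sigma(\Omega)\le m/2$, with strict inequality when $\sigma(\Omega)<m/2$.
\end{proposition}

\begin{proof}
Fix $u_0\in\sphere$ and $0<\varepsilon<\pi m/(2\omega_n)$. Put mass $m/2$ at $u_0$, and spread mass $m/2$ uniformly on the cap $B$ of radius $\varepsilon$ about $-u_0$. By Proposition \ref{nec}, the resulting measure $\mu$ is not a Gauss curvature measure.

An open hemisphere either contains $u_0$, or has $-u_0$ in its closure and so contains at least half of $B$. Thus it has mass at least $m/4$. This gives A2), and also $\mu(\sphere\setminus\Omega^\circ)\ge m/4$ for all nonempty $\Omega$.

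If $\mu(\sphere\setminus\Omega^\circ)\ge m/2$, the assertion is clear. Otherwise $\Omega^\circ$ contains $u_0$ and a point of $B$. Then $\Omega$ lies in a lune of angle at most $\varepsilon$, and $\sigma(\Omega)\le\varepsilon\omega_n/(2\pi)<m/4$.
\end{proof}

\begin{corollary}\label{smooth}
If, in Theorem \ref{main}, $d\mu=\varphi\,d\sigma$ with $\varphi$ smooth and positive, then $\partial M$ is smooth and has positive principal curvatures.
\end{corollary}

\begin{proof}
We use Caffarelli's regularity theory \cite{Ca1,Ca2,Ca3} in the following form. If $S_K$ has a density bounded between two positive constants, then $h_K\in C^{1,\alpha}$ for some $\alpha>0$. If the density is also H\"older continuous, then $h_K\in C^{2,\alpha}$ for some $\alpha>0$.

Write $M=M_K$ and $h=h_K$. By (\ref{A}), the first statement applies. Then (\ref{A}) shows that the density of $S_K$ is the right side of
$$\det(\nabla^2h+hI)=\varphi\,\frac{(1+h^2+|\nabla h|^2)^{n/2}}{\sqrt{1+h^2}},$$
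which is H\"older continuous. So $h\in C^{2,\alpha}$ and $\nabla^2h+hI>0$, and Schauder theory gives $h\in C^\infty$. The conclusion follows from Lemma \ref{dict}.
\end{proof}

\section{Symmetric measures and discrete measures}

Under symmetry, the necessary conditions of Proposition \ref{nec} are already sufficient.

\begin{theorem}\label{sym}
Let $G$ be a closed subgroup of $O(n)$ with no nonzero fixed vector, for instance $G=\{\pm I\}$. For a $G$-invariant Borel measure $\mu$ on $\sphere$, the following are equivalent:
\begin{itemize}
\item[i)] $\mu$ satisfies A1) and A2);
\item[ii)] $\mu=\cJ(M,\cdot)$ for some $M\in\mathcal S_e$;
\item[iii)] $\mu=\cJ(M,\cdot)$ for some $G$-invariant $M\in\mathcal S_e$ contained in the open hemisphere centered at $e$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly iii) implies ii), and ii) implies i) by Proposition \ref{nec}. Assume i). If a $G$-invariant convex subset of $\Rn$ has an interior point, then the average of that point over $G$ is again interior, and it equals $o$. Applied to cones, this shows that $\sphere$ is the only $G$-invariant closed convex set $\Omega$ with $\sigma(\Omega)>0$. So the last hypothesis of Theorem \ref{main} is vacuous, and there is a $G$-invariant solution $M_K$. The same observation gives $o\in\inte K$, which proves iii).
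\end{proof}

We turn to discrete measures. Let $U=\{u_1,\dots,u_N\}$ and $\mu=\sum_i\mu_i\delta_{u_i}$ with all $\mu_i>0$. Write $m=|\mu|$. For $\emptyset\ne T\subsetneq U$, put
$$\beta(T)=\mu(U\setminus T)-\min\{\sigma(T^\circ),\,m/2\}.$$
Let $\Delta(\mu)$ be the simplicial complex whose vertices are the sets $T$ with $\beta(T)<0$ and whose simplices are the chains of such sets under inclusion. The empty complex is regarded as not contractible.

\begin{theorem}\label{disc}
Let $\mu$ satisfy A1) and A2). Suppose that $U$ contains no antipodal pair and that $\beta(T)\ne0$ for all $\emptyset\ne T\subsetneq U$. If $\Delta(\mu)$ is not contractible, then there is a polytope $M\in\mathcal S_e$ whose vertices are $z_M(u_1),\dots,z_M(u_N)$, with exterior angles $\mu_1,\dots,\mu_N$.
\end{theorem}

The proof uses the Wulff shapes $K_f$ with $f\in\R^U$, and the following lemma. Put
$$\gamma_T(f)=\min_{U\setminus T}f-\max_Tf.$$

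\begin{lemma}\label{gap}
Let $K_j=K_{f_j}$ be convex bodies with $\cA(K_j)=m$ and $\gamma_T(f_j)\to\infty$. Then
$$\cA(K_j,U\setminus T)\to\min\{\sigma(T^\circ),\,m/2\}.$$
\end{lemma}

\begin{proof}
We use the following elementary fact: if $c,c'>0$ and $y_j-y_j'\to\infty$, then
\begin{equation}\label{sinh}
c\sinh y_j-c'\sinh y_j'\to\infty.
\end{equation}
Consider a line $a+tp$ with $\langle p,u\rangle\ne0$ for all $u\in U$; almost every line is of this kind. Put
$$t_j(u)=\frac{\sinh f_j(u)-\langle a,u\rangle}{\langle p,u\rangle}.$$
The point $a+tp$ lies in $K_j$ exactly when $t_j(w)\le t\le t_j(v)$ for all $v,w\in U$ with $\langle p,w\rangle<0<\langle p,v\rangle$.

If $p\in T^\circ$, the line can leave $K_j$ only through a facet with normal in $U\setminus T$. If $p\notin T^\circ$, then some $v\in T$ has $\langle p,v\rangle>0$. By (\ref{sinh}), for large $j$ the line then does not leave through a facet with normal in $U\setminus T$. Lemma \ref{crofton} and dominated convergence give
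$$\cA(K_j,U\setminus T)=\lambda_j+o(1),$$
where $\lambda_j$ is the measure of the lines that meet $K_j$ and have direction in $T^\circ$. Clearly $\lambda_j\le\sigma(T^\circ)$. Reversing orientations shows that $\lambda_j\le m/2$. It therefore suffices to prove that every subsequence has a further subsequence along which $\lambda_j$ tends to one of these two bounds.

By (\ref{sinh}), for $v,w$ as above, $t_j(v)-t_j(w)\to\pm\infty$ whenever $f_j(v)+f_j(w)\to\pm\infty$. We may assume that all $f_j$ attain their minimum at the same $u_*\in T$. Since $\gamma_T(f_j)\to\infty$, we may also assume that one of the following holds:
$$f_j(u_*)+\min_{U\setminus T}f_j\to\infty,\qquad\text{or}\qquad f_j(u_*)+\max_Tf_j\to-\infty.$$

In the first case, let $p\in T^\circ$. Every $v$ with $\langle p,v\rangle>0$ lies in $U\setminus T$, so the line meets $K_j$ for large $j$. Hence $\lambda_j\to\sigma(T^\circ)$.

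In the second case, let $p\notin T^\circ\cup(-T^\circ)$. Then $\langle p,\cdot\rangle$ takes both signs on $T$, and we can choose $v,w\in T$ with one of them equal to $u_*$. So the line misses $K_j$ for large $j$. Hence $m=2\lambda_j+o(1)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{disc}.} For $f\in\R^U$ define
$$F(f)=\max_{s\in\R}\Big\{\int(f+s)\,d\mu-V_\phi(K_{f+s})\Big\}.$$
As $U$ has no antipodal pair, no $K_f$ has dimension $n-1$. Thus $\cA(K_{f+s_0})=0$, with $s_0$ as in Lemma \ref{shift}. By Theorem \ref{var}, the expression in braces has derivative $m-\cA(K_{f+s})$ for $s>s_0$, and it has derivative $m$ for $s<s_0$. By Lemma \ref{crofton}, the maximum is attained at the unique $s=s(f)$ with $\cA(K_{f+s})=m$. Monotonicity gives $|s(f)-s(f')|\le\|f-f'\|_\infty$.

Where $K_f$ has interior points, the numbers $\cA(K_f,\{u_i\})$ are continuous in $f$. Indeed, for almost every line the values $t(u)$, $u\in U$, defined as in the last proof are distinct, and Lemma \ref{crofton} a) applies. So $V_\phi(K_f)$ is of class $C^1$ there. Since the maximizer $s(f)$ is continuous, $F$ is of class $C^1$, with
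$$\frac{\partial F}{\partial f(u_i)}=\mu_i-\cA(K_{f+s(f)},\{u_i\}).$$
A critical point of $F$ therefore gives a polytope $K$ with facet normals $u_1,\dots,u_N$ and $\cA(K,\cdot)=\mu$, and $M_K$ is the required polytope. We assume that $F$ has no critical point and show that $\Delta(\mu)$ is contractible.

Regard $F$ as a function on $X=\R^U/\R$, with norm $\|f\|=\max f-\min f$. Let $\chi_T$ be the indicator function of $U\setminus T$. In $X$,
$$f=\sum_T\gamma_T(f)_+\,\chi_T,\qquad \|f\|=\sum_T\gamma_T(f)_+,$$
and the sets with $\gamma_T(f)>0$ form a chain. This triangulates the unit sphere of $X$, with vertices $\chi_T$, and realizes $\Delta(\mu)$ as the subcomplex spanned by the vertices with $\beta(T)<0$. Let $C_+$ be the closed cone of all $f$ such that $\gamma_T(f)\le0$ whenever $\beta(T)<0$.

By Lemma \ref{gap}, the derivative of $F$ in the direction $\chi_T$ tends to $\beta(T)$, uniformly as $\gamma_T(f)\to\infty$. This has two consequences. First, adding the terms of $f$ one at a time and integrating the bounded derivative, we get
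\begin{equation}\label{asym}
F(f)=\sum_T\gamma_T(f)_+\,\beta(T)+o(\|f\|)\qquad\text{as}\ \|f\|\to\infty.
\end{equation}
Second, some $\gamma_T(f)$ is at least $\|f\|/N$ and no $\beta(T)$ vanishes, so $|\nabla F|$ is bounded away from zero outside a compact set. By our assumption, it is then bounded away from zero on all of $X$.

As in the standard deformation lemma \cite{Ra}, a partition of unity now gives a bounded smooth vector field on $X$ whose flow $\Phi_t$ satisfies $F(\Phi_tf)\le F(f)-t$ for $t\ge0$. In particular, $F$ is unbounded below. On the other hand, (\ref{asym}) gives a constant $c$ with $F\ge c$ on $C_+$. Hence $C_+\ne X$, and $\Delta(\mu)$ is nonempty.

By (\ref{asym}) again, $F<c$ on the dilate $R\Delta(\mu)$ for some large $R$. Choose $t_1>0$ with $F-t_1<c$ on the ball $\|f\|\le R$. For $f\in R\Delta(\mu)$, first follow $\Phi_tf$ for $0\le t\le t_1$, and then follow $\Phi_{t_1}((1-\theta)f)$ for $0\le\theta\le1$. This contracts $R\Delta(\mu)$ to a point inside $\{F<c\}\subseteq X\setminus C_+$. Finally, the map
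$$f\mapsto\sum_{\beta(T)<0}\gamma_T(f)_+\,\chi_T,$$
followed by rescaling to norm $R$, retracts $X\setminus C_+$ onto $R\Delta(\mu)$. So $\Delta(\mu)$ is contractible, contrary to the hypothesis. \hfill$\Box$

\vskip2mm\noindent{\bf Remark.} Let $n=2$, let $U$ be the vertex set of an equilateral triangle, and suppose that $\mu_i<\min\{\pi/3,m/2\}$ for $i=1,2,3$. Then $\beta$ is positive on the singletons and negative on the pairs. So $\Delta(\mu)$ consists of three points, and Theorem \ref{disc} gives a solution. However, if $T$ is a pair, then (\ref{alek}) fails for any arc $\Omega\subseteq T^\circ$ of length $\min\{\pi/3,m/2\}$. Thus A3) is not a necessary condition.

\begin{thebibliography}{99}
\bibitem{Al} A.~D. Aleksandrov, Existence and uniqueness of a convex surface with a given integral curvature, C. R. (Doklady) Acad. Sci. URSS 35 (1942), 131--134.
\bibitem{Be} J. Bertrand, Prescription of Gauss curvature using optimal mass transport, Geom. Dedicata 183 (2016), 81--99.
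\bibitem{BC} J. Bertrand and P. Castillon, Prescribing the Gauss curvature of convex bodies in hyperbolic space, arXiv:1903.06502.
\bibitem{BKMZ} K.~J. B\"or\"oczky, \'A. Kov\'acs, S. Mui and G. Zhang, Dual curvature density equation with group symmetry, arXiv:2503.10044.
\bibitem{BLYZZ} K.~J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang and Y. Zhao, The Gauss image problem, Comm. Pure Appl. Math. 73 (2020), 1406--1452.
\bibitem{Ca1} L.~A. Caffarelli, A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity, Ann. of Math. 131 (1990), 129--134.
\bibitem{Ca2} L.~A. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation, Ann. of Math. 131 (1990), 135--150.
\bibitem{Ca3} L.~A. Caffarelli, Some regularity properties of solutions of Monge Amp\`ere equation, Comm. Pure Appl. Math. 44 (1991), 965--969.
\bibitem{CFT} T.~C. Collins, B. Firester and F. Tong, Optimal regularity of optimal transport and degenerations of convex cones, arXiv:2609.37847.
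\bibitem{GHWXY} R.~J. Gardner, D. Hug, W. Weil, S. Xing and D. Ye, General volumes in the Orlicz-Brunn-Minkowski theory and a related Minkowski problem I, Calc. Var. Partial Differential Equations 58 (2019).
\bibitem{GL} P. Guan and Y.~Y. Li, $C^{1,1}$ estimates for solutions to a problem of Alexandrov, Comm. Pure Appl. Math. 50 (1997), 789--811.
\bibitem{GLW} Q. Guang, Q.-R. Li and X.-J. Wang, The Minkowski problem in the sphere, J. Differential Geom. (2024).
\bibitem{HLYZ} Y. Huang, E. Lutwak, D. Yang and G. Zhang, Geometric measures in the dual Brunn-Minkowski theory and their associated Minkowski problems, Acta Math. 216 (2016), 325--388.
\bibitem{HLYZ18} Y. Huang, E. Lutwak, D. Yang and G. Zhang, The $L_p$-Aleksandrov problem for $L_p$-integral curvature, J. Differential Geom. 110 (2018), 1--29.
\bibitem{KL} L. Kryvonos and D. Langharst, Weighted Minkowski's existence theorem and projection bodies, Trans. Amer. Math. Soc. 376 (2023).
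\bibitem{Li} G.~V. Livshyts, An extension of Minkowski's theorem and its applications to questions about projections for measures, Adv. Math. 356 (2019).
\bibitem{Mo} C. Monahan, A topological approach to the discrete dual Minkowski problem, arXiv:2611.13375.
\bibitem{Ne} Z. Nehari, On a class of nonlinear second-order differential equations, Trans. Amer. Math. Soc. 95 (1960), 101--123.
\bibitem{Ol83} V.~I. Oliker, Existence and uniqueness of convex hypersurfaces with prescribed Gaussian curvature in spaces of constant curvature, Sem. Inst. Mat. Appl. Giovanni Sansone, Florence, 1983.
\bibitem{Ol07} V.~I. Oliker, Embedding $S^n$ into $\R^{n+1}$ with given integral Gauss curvature and optimal mass transport on $S^n$, Adv. Math. 213 (2007), 600--620.
\bibitem{Ra} P.~H. Rabinowitz, Minimax Methods in Critical Point Theory with Applications to Differential Equations, CBMS Regional Conf. Ser. Math. 65, Amer. Math. Soc., 1986.
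\bibitem{Sa} L.~A. Santal\'o, Integral Geometry and Geometric Probability, Addison-Wesley, 1976.
\bibitem{Sch} R. Schneider, Convex Bodies: The Brunn-Minkowski Theory, second edition, Cambridge Univ. Press, 2014.
\bibitem{Sh1} J. Shan, The dual Minkowski problem under group actions, arXiv:2605.15891.
\bibitem{Sh2} J. Shan, The discrete $L_p$ Minkowski problem for negative $p$, arXiv:2609.01429.
\bibitem{XY} S. Xing and D. Ye, On the general dual Orlicz-Minkowski problem, Indiana Univ. Math. J. 69 (2020), 621--655.
\bibitem{Ya} F. Yang, Prescribed curvature measure problem in hyperbolic space, arXiv:2008.09729.
\end{thebibliography}

\end{document}
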